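# Self-organized and driven clusters in large sparse coupled map networks: Exact results for the intra- and inter-cluster couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jalan and Amritkar found numerically that coupled logistic maps on sparse networks form self-organized and driven phase synchronized clusters. We give a rigorous account of the composition of these clusters on large networks. For linear coupling on a random $d$-regular network, every stable period-two state near the onset of oscillation has a fraction of inter-cluster couplings approaching $\pi^{-1}\arccos(-2\sqrt{d-1}/d)$. This value does not depend on the map parameter. On arbitrary networks, a count of eigenvalues forces the crossover to driven behaviour, and a similar bound covers chaotic anti-phase orbits. On scale-free trees with $N$ nodes and strong coupling $\epsilon$, the expected maximum number of intra-cluster couplings in a stable period-two state has exact order $(1-\epsilon)N$, and the stable partitions are far from unique. Finally, in explicit parameter windows for both linear and nonlinear coupling, random initial conditions on large scale-free trees produce macroscopic stationary clusters, while ideal clusters of either type are exponentially unlikely.

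## I. Introduction

Coupled chaotic maps often split into groups whose minima occur at the same times. Jalan and Amritkar [1,2] discovered two ways in which such groups relate to the underlying network. In self-organized clusters most couplings lie inside the clusters, and in driven clusters most lie between them. For linear coupling, their simulations show a crossover from the first type to the second as the coupling grows. On scale-free trees they found a unique ideal driven state at strong coupling. On networks with more connections the clusters were no longer ideal.

Amritkar, Jalan and Hu [3] analysed stability for two and three nodes and for complete and complete bipartite networks. Singh and Jalan [4] studied dense networks interpolating between modular and bipartite structure. Exact cluster synchronization is understood through network symmetries [5], and there are reduction theories for the hubs of heterogeneous networks [6]. To our knowledge, the proportions of intra- and inter-cluster couplings on large sparse networks have been obtained only by simulation.

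Here we prove four results about these proportions.

1. The crossover to driven behaviour follows from a spectral inequality valid on every network (Theorem 1).
2. On scale-free trees this inequality has the correct order, and that order is attained by stable states (Theorem 2). The uniqueness reported in Ref. [2] is therefore a finite size effect.
3. From random initial conditions, large scale-free trees form macroscopic clusters that are not ideal (Theorem 3).
4. On random regular networks the fraction of inter-cluster couplings has an exact universal value at onset (Theorem 4).

Section II introduces the model and three lemmas on period-two states. Section III contains the theorems and their proofs, and Sec. IV discusses their scope. The lemmas are proved in the appendices.

## II. Coupled maps and synchronized clusters

### A. Model

Take a connected undirected network with $N$ nodes, $N_c$ couplings, adjacency matrix $C$ and degrees $k_i$. Put $P_{ij}=C_{ij}/k_i$. The dynamics on $[0,1]^N$ is
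$$x_{t+1}=(1-\epsilon)f(x_t)+\epsilon P g(x_t),\qquad f(x)=\mu x(1-x), \tag{1}$$
with $0<\epsilon<1$ and $3<\mu\le4$. Functions and products of vectors act componentwise, and a vector used as an operator is a diagonal matrix. The coupling is linear, $g(x)=x$, except in Theorem 3, which also allows $g=f$. We abbreviate
$$\delta=1-\epsilon,\quad \kappa=\delta/\epsilon,\quad r=\mu-3,\quad \beta=r+2,\quad \lambda=\kappa r,\quad \lambda'=\kappa\beta .$$

The matrix $P$ is self-adjoint for $\langle u,v\rangle=\sum_i k_iu_i^*v_i$, and
$$\langle u,(I\pm P)u\rangle=\sum_{\{i,j\}}|u_i\pm u_j|^2, \tag{2}$$
where the sum runs over couplings. The volume of a set of nodes is $v(U)=\sum_{i\in U}k_i$. We write $\mathcal N(\lambda)$ for the number of eigenvalues of $I+P$ not exceeding $\lambda$. On a tree, multiplication by alternating signs conjugates $I+P$ to $I-P$.

### B. Phase synchronization and types of clusters

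As in Ref. [2], nodes are phase synchronized when their local minima in time coincide. The numbers of couplings within and between clusters are $N_{\rm intra}$ and $N_{\rm inter}$. Dividing them by $N_c$ gives $f_{\rm intra}$ and $f_{\rm inter}$.

We call an orbit *anti-phase* if every node eventually alternates between strict minima and strict maxima, and no node has increments tending to zero. Such an orbit has at most two clusters. It may be periodic, quasiperiodic or chaotic.

### C. Period-two states

Write an orbit of least period two as
$$\mu x_t=\beta-W+(-1)^tA,\qquad A\ne0 .$$
Adding and subtracting Eq. (1) at consecutive times gives
$$(I-P)W=\kappa\,\{A^2-W(\beta-W)\}, \tag{3}$$
$$(I+P)A=\kappa\,(r-2W)A. \tag{4}$$
The clusters are $\{A>0\}$ and $\{A<0\}$. A coupling is intra-cluster if $A_iA_j>0$ and inter-cluster if $A_iA_j<0$. Nodes with $A_i=0$ do not oscillate and belong to neither cluster. We call the state *stable* if no multiplier of the two-step map lies outside the closed unit disk.

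**Lemma 1.** *Every period-two state satisfies, at every node,*
$$0<W\le \tfrac45r,\qquad A^2\le r+\tfrac58r^2 . \tag{5}$$

The two Jacobians along the orbit are $J\mp D$, where
$$J=\epsilon P+\delta(2W-1-r),\qquad D=2\delta A .$$
Define also
$$L=\kappa^{-1}(I-P)+\beta-2W,\qquad \mathcal H=\kappa^{-1}(I+P)-r+2W+4AL^{-1}A .$$
Then $I-J=\delta L$, and Lemma 1 gives
$$L\ge\tfrac75,\qquad -1-r\delta\le J\le1-\tfrac75\delta,\qquad \|D\|^2\le(4r+\tfrac52r^2)\delta^2. \tag{6}$$

**Lemma 2.** *(a) There is no real multiplier larger than $1$ if and only if $\mathcal H\ge0$.*

*(b) If $z^2$ is a multiplier and $z$ is not real, there are unit vectors $\phi,\psi$ with*
$$(J+z)\phi=D\psi,\qquad (J-z)\psi=D\phi, \tag{7}$$
$$|z|^2\le\|D\|^2-\langle\phi,J\phi\rangle\langle\psi,J\psi\rangle . \tag{8}$$

To construct states we use the energy
$$E(A)=\tfrac12\langle A,(\kappa^{-1}(I+P)-r)A\rangle+F(A^2),$$
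$$F(y)=\max_{0\le W\le\beta/3}\Big\{\langle W,y\rangle-\tfrac12\langle W,(\kappa^{-1}(I-P)+\beta)W\rangle+\tfrac13\langle 1,W^3\rangle\Big\}.$$
This follows the mini-max idea used by Yanagida for skew-gradient reaction-diffusion systems [7].

The expression in braces is strongly concave with modulus $\beta/3\ge2/3$. Its maximizer $W$ is therefore unique, equals $\nabla F(y)$, and is $\frac32$-Lipschitz in $y$. Hence
$$F(y+h)\le F(y)+\langle W,h\rangle+\tfrac34\|h\|^2 . \tag{9}$$
For $y=0$ we have $W=0$ and $F=0$. Testing with $W\equiv\beta/3>r/2$ shows that $E\to\infty$ as $\|A\|\to\infty$.

**Lemma 3.** *Prescribe signs $s_h$ on a possibly empty set of nodes, and let $A\neq0$ minimize $E$ subject to $s_hA_h\ge0$. Then Eqs. (3) and (5) hold, and Eq. (4) holds except possibly at constrained nodes with $A_h=0$.*

*If there is no such node, $(W,A)$ is a period-two state with $\mathcal H\ge0$. This state is stable when $\epsilon\ge12/13$.*

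## III. Analytical results

### A. Coupled maps on arbitrary networks

Keep only the oscillating nodes and the inter-cluster couplings. We call the connected components that remain *driven domains*, and denote their number by $\nu$.

If all nodes oscillate, spanning trees of the domains give
$$N_{\rm inter}\ge N-\nu . \tag{10}$$
On a tree, the intra-cluster couplings form a forest on the set of domains, so
$$N_{\rm intra}\le\nu-1 . \tag{11}$$

**Theorem 1.** *(a) Every period-two state has $\nu\le\mathcal N(\lambda)$.*

*(b) Every anti-phase orbit has $\nu\le\max\{1,\sqrt{2\lambda'NN_c}\}$. On a tree it also has $\nu\le\mathcal N(2\lambda')$.*

*Proof.* (a) We adapt the proof of the discrete nodal domain theorem [8]. By Eq. (4), the operator $Q=I+P+2\kappa W-\lambda$ annihilates $A$. For any real vector $c$ that is constant on each domain,
$$\langle cA,Q\,cA\rangle=\langle cA,Q\,cA\rangle-\langle c^2A,QA\rangle=-\sum_{\{i,j\}}A_iA_j(c_i-c_j)^2\le0 .$$
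The inequality holds because $c_i=c_j$ whenever $A_iA_j<0$. Since $W>0$, the Rayleigh quotient of $I+P$ is at most $\lambda$ on a space of dimension $\nu$. The min-max principle gives (a).

(b) The increments $y_t=x_{t+1}-x_t$ obey exactly
$$y_{t+1}=\big\{\epsilon P+\delta f'\big(\tfrac12(x_t+x_{t+1})\big)\big\}y_t .$$
Each component changes sign at every step, so intra-cluster neighbours contribute negatively to $|y_{t+1}|$. Let $P_\Omega$ be the principal submatrix of $P$ on a domain $\Omega$. Since $|f'|\le\mu$,
$$|y_{t+1}|\le(\epsilon P_\Omega+\mu\delta)|y_t|\quad\text{on }\Omega .$$
The increments do not decay, so this matrix has spectral radius at least $1$. Its Perron vector $\phi_\Omega$, extended by zero, therefore satisfies
$$\langle\phi_\Omega,(I-P)\phi_\Omega\rangle\le\lambda'\|\phi_\Omega\|^2 .$$

Suppose $\nu\ge2$. A path of length at most $|\Omega|$ joins the maximum of $\phi_\Omega$ to a node outside $\Omega$. By Eq. (2) and the Cauchy–Schwarz inequality,
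$$\max\phi_\Omega^2\le|\Omega|\,\lambda'v(\Omega)\max\phi_\Omega^2 .$$
Thus $\nu\le\sum_\Omega\sqrt{\lambda'|\Omega|v(\Omega)}\le\sqrt{2\lambda'NN_c}$.

Each coupling meets at most two domains. Hence the Rayleigh quotient of $I-P$ is at most $2\lambda'$ on the span of the $\phi_\Omega$, which gives the bound for trees. ∎

The theorem explains why the crossover in Ref. [2] looks alike on different networks of mean degree two.

- On any connected network with $N_c=N+o(N)$, every anti-phase orbit has $f_{\rm inter}\ge1-\sqrt{2\lambda'}-o(1)$.
- On a tree the spectrum of $I+P$ is symmetric about $1$. For $\mu=4$ and $\epsilon>1/2$, every period-two state on every tree therefore has $f_{\rm intra}<1/2$.
- On a ring with $\lambda\le2$, every period-two state in which all nodes oscillate has $f_{\rm inter}\ge1-\pi^{-1}\arccos(1-\lambda)-1/N$.

### B. Coupled maps on scale-free trees

#### 1. Generation of the network

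We use the growth rule of Ref. [2] with one link per new node. Node $n+1$ attaches to node $i\le n$ with probability $(k_i+1)/(3n-2)$. For $j\ge2$, the *branch* $T_j$ consists of $j$ and its descendants.

Take a set of nodes at time $q$, and let it absorb every later node that attaches to it. Its weight $w_n=\sum(k_i+1)$ increases by $3$ with probability $w_n/(3n-2)$. This Pólya urn depends on the past only through $w_q$. The one-step expectations telescope to
$$\mathbb E w_N=w_q\frac{3N-2}{3q-2},\qquad \mathbb E\,w_N(w_N+3)=w_q(w_q+3)\frac{(3N-2)(3N+1)}{(3q-2)(3q+1)} . \tag{12}$$
A new branch has weight $2$, and its volume never exceeds $2w/3$. Hence, for $2\le i<j$,
$$\mathbb E\,v(T_i)^2\le\frac{6N^2}{i^2},\qquad \Pr(j\in T_i)=\frac2{3i-2}\le\frac1i . \tag{13}$$
Moreover, $v(T_j)$ is independent of the tree at time $j$.

We also use a standard property of such trees (compare Ref. [9]).

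**(F)** *For every finite rooted tree there is $c>0$ such that, with probability tending to $1$, at least $cN$ branches are copies of it.*

To verify (F), add one leaf at a time. Between times $\lfloor N/2\rfloor$ and $N$, a given branch of fixed size receives exactly one new node, at a prescribed place, with probability bounded below. For two disjoint branches these probabilities factorize up to a factor $1+O(1/N)$, because
$$\Big(1-\frac{w}{3n-2}\Big)\Big(1-\frac{w'}{3n-2}\Big)=1-\frac{w+w'}{3n-2}+O(n^{-2}).$$
Chebyshev's inequality gives the induction step. The same estimate, applied to nodes born in this interval that remain leaves, starts the induction.

A *double star* is a branch consisting of two adjacent hubs, each carrying $M$ leaves, and rooted at one of the hubs. Different double stars are disjoint.

#### 2. Linear coupling

**Theorem 2.** *(a) For all $\epsilon$ and $N$, the expected maximum of $N_{\rm intra}$ over all period-two states is at most $9\lambda N$. Over all anti-phase orbits it is at most $18\lambda'N$.*

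*(b) There are absolute constants $c,c'>0$ with the following property. If $\epsilon\ge12/13$ and $\lambda N\ge c'$, the tree has at least $2^b$ stable period-two states with different cluster partitions, where the random integer $b$ satisfies $\mathbb Eb\ge c\lambda N$. One of these states has $N_{\rm intra}\ge b$. Consequently*
$$c\lambda N\le\mathbb E\max_{\rm stable}N_{\rm intra}\le9\lambda N .$$

*Proof of (a).* A vector vanishing on nodes $1,\dots,q$ has the form $\phi=\sum_{j>q}a_j1_{T_j}$. For such a vector,
$$\langle\phi,(I-P)\phi\rangle=\sum_j a_j^2,\qquad\|\phi\|^2=\sum_{i,j}K_{ij}a_ia_j,\qquad K_{ij}=v(T_i\cap T_j). \tag{14}$$
These vectors have codimension $q$, so $K$ has at least $\mathcal N(\lambda)-q$ eigenvalues that are at least $1/\lambda$. Thus
$$\mathcal N(\lambda)\le q+\lambda^2\,{\rm tr}\,K^2 .$$
Branches are nested or disjoint, and Eq. (13) gives
$$\mathbb E\,{\rm tr}\,K^2\le\sum_{j>q}\frac{6N^2}{j^2}+2\sum_{i>q}\frac1i\sum_{j>i}\frac{6N^2}{j^2}\le\frac{18N^2}q .$$
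Choosing $q=\lceil\sqrt{18}\,\lambda N\rceil$ gives $\mathbb E\,\mathcal N(\lambda)-1\le9\lambda N$ for every $\lambda>0$. If $q\ge N$ this bound is trivial. Now apply Theorem 1 and Eq. (11).

*Proof of (b).* A *bush* is a set $U$ made of a node $h$, its hub, and the branches of some of its children, with three properties:

- at most two couplings leave $U$;
- $v(U)\ge25/\lambda$;
- $\langle\phi,(I+P)\phi\rangle\ge\lambda\|\phi\|^2$ for every $\phi$ supported on $U\setminus\{h\}$.

*Step 1: the hubs of disjoint bushes can be given arbitrary phases.* Prescribe signs $s_h$ at the hubs and minimize $E$ subject to $s_hA_h\ge0$. Suppose that $A_h=0$ at the hub of $U$.

Let $\phi$ be the restriction of $A$ to $U\setminus\{h\}$. Equation (4) holds there, so
$$\langle\phi,(I+P)\phi\rangle=\lambda\|\phi\|^2-2\kappa\langle\phi,W\phi\rangle .$$
If $A\ne0$ then $W>0$, and the third property forces $\phi=0$. So in every case $A$ vanishes on $U$. Summing Eq. (3) over $U$ with weights $k_i$, and using $W\le4r/5$ and $\beta-W\ge2$, gives
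$$\langle W,1_U\rangle\le\frac{4r}{5\kappa}.$$

Now replace $A$ on $U$ by alternating values $\pm a$, with sign $s_h$ at the hub. By Eqs. (2), (5) and (9), the energy changes by at most
$$\kappa^{-1}\Big(a^2+2a\sqrt{13r/8}+\tfrac45ra^2\Big)+v(U)\Big(-\tfrac12ra^2+\tfrac34a^4\Big).$$
For $a^2=r/3$ this is at most $2.08\,r/\kappa-v(U)r^2/12$. It is negative because $v(U)\ge25/(\kappa r)$, which contradicts minimality. Hence no hub has $A_h=0$, and Lemma 3 gives a stable state with the prescribed signs.

Suppose there are $b$ pairs of bushes, all disjoint, with adjacent hubs in each pair. By Step 1, each of the $b$ hub-to-hub couplings can independently be made intra-cluster or inter-cluster. It remains to estimate $b$.

*Step 2: counting bushes.* Let $M$ be a large absolute constant. If $\lambda>40/M$, both halves of every double star are bushes, since $\lambda\le1/12$. Then (F) finishes the proof.

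Otherwise put $q=\lfloor M\lambda N/40\rfloor$. Take one half of a double star present at time $q$, and let it grow until time $N$ into a set $U$. Its initial weight is $3M+2$ or $3M+3$. We have $v(U)\ge w_N/2$. By Eq. (12) and Chebyshev's inequality, with probability at least $1-4/M$,
$$v(U)\ge\frac{3MN}{4q}\ge\frac{30}\lambda .$$

Let $K_U$ be the matrix of Eq. (14), indexed by $U\setminus\{h\}$. The third property holds if ${\rm tr}\,K_U^2\le\lambda^{-2}$. A node born after time $q$ joins $U$ with probability at most $2M/q$, and it descends from at most one of the $M$ original leaves. Therefore
$$\mathbb E\,{\rm tr}\,K_U^2\le\frac{6MN^2}{q^2}+\frac{2M}q\sum_{i>q}\Big(\frac{18N^2}{i^2}+\frac2i\sum_{j>i}\frac{6N^2}{j^2}\Big)\le\frac{66MN^2}{q^2}=O\Big(\frac1{M\lambda^2}\Big).$$
By Markov's inequality, the third property fails with probability $O(1/M)$.

Fix $M$ so large that both halves become bushes with probability at least $1/2$. Applying (F) at time $q\ge\lambda N$ gives $\mathbb Eb\ge c\lambda N$. ∎

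By (a), a tree admits a period-two state with any intra-cluster coupling with probability at most $9\lambda N$. At $\mu=4$, the size at which non-ideal states appear is therefore of order $1/(1-\epsilon)$.

#### 3. Random initial conditions, linear and nonlinear coupling

**Theorem 3.** *Let $g(x)=x$ or $g=f$. Suppose that two coupled nodes have a period-two orbit $(X_t,Y_t)$ such that both nodes oscillate, both multipliers have modulus less than $1$, and $\delta^2|f'(Y_0)f'(Y_1)|<1$.*

*Then there is $c>0$ such that the scale-free tree has the following property with probability tending to $1$. Outside a set of initial conditions of volume $e^{-cN}$, the orbit has two stationary clusters of opposite phase, each with at least $cN$ nodes, and*
$$f_{\rm intra}\ge c,\qquad f_{\rm inter}\ge c .$$
*For $\mu=4$ the hypothesis holds in each of these windows:*

*(i) $g(x)=x$ and $0.19\le\epsilon\le0.24$;*

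*(ii) $g(x)=x$ and $3/5<\epsilon<1$;*

*(iii) $g=f$ and $0.15\le\epsilon\le0.19$.*

*Proof.* An isolated star has an orbit with the hub at $X_t$ and all $M$ leaves at $Y_t$. In its linearization, the hub and the mean of the leaves follow the two-node Jacobian. Deviations of the leaves from their mean are multiplied by $\delta f'(Y_t)$. So there is an even $\ell$, independent of $M$, for which the $\ell$-step linearization has maximum norm at most $1/4$.

Inside a double star, each hub has at most two further neighbours. Whatever they do, they change its input by at most $2/M$. The deviation $e_t$ of a star from its periodic orbit thus obeys
$$\|e_{t+\ell}\|_\infty\le\tfrac14\|e_t\|_\infty+c_1\|e_t\|_\infty^2+c_1/M .$$
At intermediate times it is at most $c_1(\|e_t\|_\infty+1/M)$. Here $c_1\ge1$ does not depend on $M$.

Choose $\zeta\le1/(4c_1)$ with $4c_1\zeta<\min(|X_0-X_1|,|Y_0-Y_1|)$, and then $M\ge2c_1/\zeta$. A star that starts within $\zeta$ of either phase of the orbit keeps the minima of that phase forever.

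With uniform initial conditions, a double star starts with both halves near the same phase with probability at least $\zeta^{2M+2}$. The same bound holds for opposite phases. The first event gives a permanent intra-cluster coupling. The second gives a permanent inter-cluster coupling and a node in each cluster. The events are independent for different double stars, so (F) and Chernoff's bound prove the claim.

The required two-node orbits appear in Ref. [3]. We check the three windows.

(i) Take $X_t=Y_t$ to be the two-cycle of $\delta f(x)+\epsilon x$. The two multipliers and $\delta^2f'(Y_0)f'(Y_1)$ equal $5-9\delta^2+2u+u^2$ with $u=0,2\epsilon,\epsilon$ respectively. All three lie in $(-1,1)$.

(ii) Take the two-cycle of $f$, with the nodes in opposite phases. Then $f'(Y_0)f'(Y_1)=-4$, and the multipliers are $(\epsilon\pm2i\delta)^2$. All conditions hold for $\epsilon>3/5$.

(iii) Take the orbit that exchanges the two nodes, and put $u=1-2\epsilon\in[0.62,0.7]$. The slopes of $f$ at its two points have sum $-2/u$ and product $2/u^2+2/u-8$. The Jacobian composed with the exchange has trace $1-1/u$ and determinant $\Delta=8u-2-2/u\in(-0.27,0.75)$. Its eigenvalues lie inside the unit circle because $|1-1/u|<1+\Delta$. Finally, $\delta^2|f'(Y_0)f'(Y_1)|=\delta^2|\Delta|/u<1$. ∎

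These windows correspond to the regions II-S, IV-DP and II-D of Ref. [2], where ideal clusters were observed for $N=50$.

### C. Coupled maps on random regular networks

Let the network be a uniformly random $d$-regular graph with $d\ge3$. Put
$$\rho=\frac{2\sqrt{d-1}}d,\qquad\epsilon_d=\frac{\mu-3}{\mu-2-\rho},\qquad f_d=\frac{\arccos(-\rho)}\pi .$$

**Theorem 4.** *Fix $d\ge3$ and $3<\mu\le4$.*

*(a) If $\epsilon>\epsilon_d$, then with probability tending to $1$ there is no period-two state.*

*(b) For every $\gamma>0$ there is $\epsilon'<\epsilon_d$ such that the following holds for each $\epsilon\in(\epsilon',\epsilon_d)$ and all large $N$, with probability at least $1-\gamma$. Every period-two state with no real multiplier larger than $1$, and in particular every stable one, satisfies*
$$|f_{\rm inter}-f_d|<\gamma,\qquad|f_{\rm intra}-(1-f_d)|<\gamma .$$
*Each of its two clusters has between $(\frac12-\gamma)N$ and $(\frac12+\gamma)N$ nodes.*

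*(c) If $\epsilon<\epsilon_d$, then with probability tending to $1$ there is a period-two state with no real multiplier larger than $1$. If also $d\le22$ and $\epsilon$ is close enough to $\epsilon_d$, there is a stable one.*

For $\mu=4$ the formulas give:

| $d$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| $\epsilon_d$ | 0.946 | 0.882 | 0.833 | 0.797 |
| $f_d$ | 0.892 | 5/6 | 0.795 | 0.768 |

We write $[u]=N^{-1}\sum_iu_i$ and use three published results.

- **Friedman [10].** For each $\eta>0$, with probability tending to $1$, all eigenvalues of $P$ other than the simple eigenvalue $1$ have modulus at most $\rho+\eta$.
- **McKay [11].** For each fixed radius, with probability tending to $1$, all but $o(N)$ nodes have a tree as their neighbourhood. The spectral measure $m_d$ of $P$ at a node of the infinite $d$-regular tree has support $[-\rho,\rho]$.
- **Backhausz and Szegedy [12].** For each $\gamma>0$ there is $\gamma'>0$ such that the following holds for large $N$ with probability at least $1-\gamma$. Let $u$ be any vector with $[u]=0$, $[u^2]=1$ and $[(Pu-\theta u)^2]\le\gamma'$ for some $\theta$. Then the law of $(u_i,u_j)$ on a uniformly chosen directed edge is within $\gamma$, in a fixed metric for weak convergence, of a centred Gaussian law.

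The last Gaussian law may be degenerate, since $u$ can be localized. It then says nothing about the signs of $u$. Individual edge eigenvectors are known to be delocalized [13]. Here, however, a positive fraction of all modes of the fixed point is unstable, and the nonlinearity mixes them. The main step of the proof is to show that stability itself excludes localization.

*Proof.* Put $\eta=\lambda-(1-\rho)$, so that $\eta>0$ exactly when $\epsilon<\epsilon_d$.

(a) If $\eta<0$, Friedman's theorem gives $\mathcal N(\lambda)=0$. Theorem 1 then excludes period-two states.

(b) Let $\lambda_1$ be the smallest eigenvalue of $I+P$. By Friedman's theorem we may assume $\lambda-\lambda_1\le2\eta$.

*Step 1: a lower bound on the amplitude.* Lemma 2 gives $\mathcal H\ge0$. Since $4L^{-1}\le3$,
$$I+P-\lambda+\kappa V\ge0,\qquad V=2W+3A^2 . \tag{15}$$
Lemma 1 gives $0\le V\le7$. Choose a real polynomial $\chi$, depending only on $d$ and $\eta$, with
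$$\int\chi^2\,dm_d=1,\qquad\int x\,\chi(x)^2\,dm_d(x)\le-\rho+\eta/4 .$$
This is possible because $-\rho$ lies in the support of $m_d$.

The diagonal entries of $\chi(P)^2$ and $P\chi(P)^2$ are bounded. At all but $o(N)$ nodes they equal these two integrals. Multiply Eq. (15) by $\chi(P)$ on both sides and take the trace. This gives
$$\kappa[V]\ge\tfrac34\eta-o(1),$$
uniformly over the states. Averaging Eq. (3) gives $[A^2]=[W(\beta-W)]\ge2[W]$, so $[V]\le4[A^2]$. Thus, for large $N$,
$$[A^2]\ge\frac{\eta}{8\kappa}. \tag{16}$$

*Step 2: a fourth moment bound.* Multiplying Eq. (4) by $A$ and averaging gives
$$[A\,(I+P-\lambda_1)A]+2\kappa[WA^2]=(\lambda-\lambda_1)[A^2]\le2\eta[A^2]. \tag{17}$$
Both terms on the left are nonnegative. Equation (3) gives $(1+\kappa\beta)W\ge\kappa A^2$ at every node. Combining these facts with Eq. (16),
$$[A^4]\le\frac{(1+\kappa\beta)\eta}{\kappa^2}[A^2]\le8\Big(\beta+\frac1\kappa\Big)[A^2]^2. \tag{18}$$
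Set $u=A/[A^2]^{1/2}$. Since $\kappa\ge1-\rho$, the moment $[u^4]$ is bounded by a constant depending only on $d$.

*Step 3: the limit law.* Equation (17) also shows $\lambda_1\le\lambda$, so $\lambda_1=1-\rho+O(\eta)$. Since $0\le I+P-\lambda_1\le2$, the same equation gives
$$[(Pu+\rho u)^2]=O(\eta),\qquad[u\,Pu]=-\rho+O(\eta),\qquad[u]^2=O(\eta).$$
After subtracting its small mean and renormalizing, $u$ satisfies the hypotheses of Backhausz and Szegedy.

Suppose (b) failed. We could then choose $\eta\to0$, $N\to\infty$ and states violating its conclusion whose edge laws approach the set of centred Gaussian laws. By Eq. (18), a subsequence of these edge laws converges together with its second moments. The limit is therefore Gaussian with unit variances and covariance $-\rho$.

This limit gives no mass to the coordinate axes, so the frequencies of the four sign patterns converge. Two standard Gaussian variables with correlation $-\rho$ have opposite signs with probability $\arccos(-\rho)/\pi$. Each is positive with probability $1/2$. This contradicts the choice of the states.

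(c) McKay's result gives $\lambda_1<\lambda$ with probability tending to $1$. By Eq. (9), $E$ is then negative on small multiples of the corresponding eigenvector. Its global minimizer is therefore nonzero, and Lemmas 2 and 3 give the first assertion.

For the second, suppose this state has a multiplier $z^2$ with $z$ not real and $|z|\ge1$. The first inequality in Eq. (18), together with $[A^2]^2\le[A^4]$, gives $[A^2]=O(\eta)$. Hence also $[W^2]\le[W]=O(\eta)$. Averaging Eq. (7) yields
$$(1-\delta\beta+z)[\phi]=2\delta[A\psi-W\phi],\qquad(1-\delta\beta-z)[\psi]=2\delta[A\phi-W\psi].$$
At $\epsilon=\epsilon_d$ we have $|1-\delta\beta|<1$. So the projections of the unit vectors $\phi,\psi$ on the constants have squared norm $O(\eta)$.

Friedman's bound and Eq. (5) now place both $\langle\phi,J\phi\rangle$ and $\langle\psi,J\psi\rangle$ between $-1-O(\eta)$ and $1-(2+\frac25r)\delta+O(\eta)$. By Eq. (8),
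$$|z|^2\le(4r+\tfrac52r^2)\delta^2+\max\{0,\,1-(2+\tfrac25r)\delta\}+O(\eta).$$
Substitute $\delta=\lambda/(r+\lambda)$. The main term is less than $1$ provided
$$\lambda\big(\tfrac52r^2+\tfrac{18}5r-2\big)<2r+\tfrac25r^2\quad\text{and}\quad(4r+\tfrac52r^2)\lambda^2<(r+\lambda)^2 .$$
Both hold for $0<r\le1$ and $\lambda<24/41$. The first follows from $43.6r^2+4.4r\le48$. The second follows from $\frac52\lambda^2<1$ and $\lambda<2/3$. Finally, $1-\rho<24/41$ for $3\le d\le22$. For small $\eta$ this contradicts $|z|\ge1$. ∎

The number $f_d$ is already known as the cut fraction given by the sign of the Gaussian wave on a regular tree [14,15]. Theorem 4 shows that the deterministic dynamics selects this value in every stable period-two state near onset.

## IV. Conclusion and Discussion

For linear coupling, the spectrum of the network near $-1$ controls the composition of the clusters. On networks of mean degree two it forces driven behaviour at strong coupling. On random regular networks it fixes the onset value $f_d$. For large $d$ this value behaves as $\frac12+2/(\pi\sqrt d)$, which quantifies the observation in Ref. [2] that the two mechanisms become harder to distinguish as connections are added.

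On scale-free trees, macroscopic clusters survive the limit of large size, but their ideal character and uniqueness do not. The constants $c$ in Theorems 2 and 3 are very small, so there is no conflict with simulations of moderate size.

The results have definite limits. We have not shown that all orbits approach period-two states, and Theorems 2(b) and 4 concern those states only. Stability here is linear stability, and a degenerate minimum of $E$ has a marginal multiplier $1$. For $d>22$, Theorem 4(b) holds, but we have not excluded oscillatory instabilities of the states constructed in part (c). Floating nodes and strong nonlinear coupling are not treated.

## Appendix A: Proof of Lemma 1

Equation (3) reads $(1+\kappa\beta-P)W=\kappa(A^2+W^2)$. On a connected network the inverse of the matrix on the left has positive entries, so $W>0$.

At a node where $W$ is largest, Eq. (3) gives
$$W(\beta-W)\le A^2 . \tag{A1}$$
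Since $x_t\ge0$, we have $|A|\le\beta-W$. Also $W<\beta$, because a node that stays at $0$ forces its neighbours, and hence all nodes, to stay at $0$. Thus Eq. (A1) gives $W\le\beta/2$ everywhere.

Multiplying Eq. (4) by $A$ gives
$$|A|\,(I-P)|A|\le\kappa(r-2W)A^2 . \tag{A2}$$
We now use a maximum principle for a convex function, in the manner of Weinberger's invariant sets [16]. For $\alpha\in\{3,7/2\}$ put
$$\varphi(W)=(3r+2)W-\alpha W^2,\qquad G=A^2-\varphi(W),\qquad\Gamma=\beta-(2\alpha-4)W .$$
The function $G$ is convex in $(|A|,W)$. At a node where it is largest,
$$0\le(I-P)G\le2|A|\,(I-P)|A|-\varphi'(W)\,(I-P)W .$$
Inserting Eqs. (3) and (A2) gives $\Gamma A^2\le\varphi'(W)W(\beta-W)$. Subtracting $\Gamma\varphi$, we obtain
$$\Gamma G\le\begin{cases}-4W^2,&\alpha=3,\\-(3-\tfrac52r+\tfrac72W)W^2,&\alpha=7/2.\end{cases}$$
If $\Gamma\ge0$, it follows that $A^2<\varphi(W)$ at all nodes. Equation (A1) then gives $W\le2r/(\alpha-1)$.

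For $\alpha=3$, the bound $W\le\beta/2$ ensures $\Gamma\ge0$, and we obtain $W\le r\le\beta/3$. This ensures $\Gamma\ge0$ for $\alpha=7/2$, and we obtain
$$W\le\tfrac45r,\qquad A^2<(3r+2)W-\tfrac72W^2 . \tag{A3}$$
At a node where $|A|$ is largest, Eq. (A2) gives $W\le r/2$. The last expression in Eq. (A3) increases on $[0,r/2]$, so $A^2\le r+5r^2/8$. ∎

## Appendix B: Proof of Lemma 2

A nonzero number $z^2$ is a multiplier exactly when the system $(J-D)p=zp'$, $(J+D)p'=zp$ has a nonzero solution. With $\phi=p-p'$ and $\psi=p+p'$, this system is Eq. (7).

(a) For real $z\ge1$ we have $z-J>0$. Eliminating $\psi$ gives $\Sigma(z)\phi=0$, where
$$\Sigma(z)=z+J+D(z-J)^{-1}D,\qquad\Sigma(1)=\delta\mathcal H .$$
The operator $\Sigma(z)$ is positive for large $z$. If $\mathcal H$ has a negative eigenvalue, $\Sigma(z)$ is therefore singular for some $z>1$.

Conversely, suppose $\Sigma(z)\phi=0$ with $z>1$ and $\|\phi\|=1$. By Eq. (6),
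$$\langle D\phi,(z-J)^{-1}D\phi\rangle=-\langle\phi,(z+J)\phi\rangle\le r\delta .$$
The resolvent identity and $I-J\ge\frac75\delta$ then give
$$\langle\phi,\Sigma(1)\phi\rangle=(z-1)\big\{-1+\langle D\phi,(I-J)^{-1}(z-J)^{-1}D\phi\rangle\big\}\le(z-1)\big(-1+\tfrac57r\big)<0 .$$

(b) Put $\omega=\langle\phi,D\psi\rangle$. Equation (7) gives
$$\omega=\langle\phi,J\phi\rangle+z\|\phi\|^2,\qquad\omega^*=\langle\psi,J\psi\rangle-z\|\psi\|^2 .$$
The imaginary parts show that $\|\phi\|=\|\psi\|$, so both can be normalized to $1$. Write $b_1=\langle\phi,J\phi\rangle$ and $b_2=\langle\psi,J\psi\rangle$. Then $\omega+\omega^*=b_1+b_2$, and
$$|z|^2=(\omega-b_1)(b_2-\omega)=|\omega|^2-b_1b_2 .$$
Since $|\omega|\le\|D\|$, this proves Eq. (8). ∎

## Appendix C: Proof of Lemma 3

Let $W$ be the maximizer defining $F(A^2)$. The gradient of the maximized expression is
$$A^2-W(\beta-W)-\kappa^{-1}(I-P)W .$$
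At a node with $W_i=0$ this gradient must be nonpositive, which forces $A_i=0$ and $W=0$ at all neighbours. Connectedness would then give $A\equiv0$. Hence $W>0$, and Eq. (3) holds except that "$=$" may become "$\le$" at nodes where $W=\beta/3$.

Stationarity of $E$ gives Eq. (4) wherever no sign constraint is active. Equation (A2) holds at all nodes, since it is trivial where $A_i=0$.

Now repeat Appendix A with $\alpha=7/2$. We have $\Gamma\ge0$ because $W\le\beta/3$. Equation (A1) needs only the inequality in Eq. (3). That inequality also suffices at the maximum of $G$, because $\varphi'(\beta/3)=(2r-8)/3<0$. So Eqs. (A3) and (5) hold. In particular $W\le4r/5<\beta/3$, and Eq. (3) holds with equality.

If no sign constraint is active, $(W,A)$ solves Eqs. (3) and (4). The orbit lies in $[0,1]^N$, since
$$A^2<5W-\tfrac72W^2\le(1+W)^2\quad\text{and}\quad|A|+W\le1.3+0.8r<\beta .$$
Differentiating Eq. (3) gives $L\,dW=2A\,dA$. The Hessian of $E$ is therefore $\mathcal H$, and it is nonnegative at a minimum.

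By Lemma 2(a), no real multiplier exceeds $1$. By Eqs. (6) and (8), when $\delta\le1/13$ every negative or nonreal multiplier has modulus at most
$$\tfrac{13}2\delta^2+(1+\delta)(1-\tfrac75\delta)=1-0.4\,\delta+5.1\,\delta^2<1 .$$
Hence the state is stable. ∎
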